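\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\itf}{\mathsf{i}}
\newcommand{\ev}{\mathsf{e}}
\newcommand{\od}{\mathsf{o}}
\newcommand{\oN}{\omega_{\mathrm{Neu}}}
\newcommand{\oD}{\omega_{\mathrm{Dir}}}

\begin{document}

\title[Interface resonances of finite dimer chains]{Interface resonances of finite dimer chains at every size and every contrast}
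\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the interface mode of a finite one-dimensional chain of resonator dimers with a Su--Schrieffer--Heeger defect. In the capacitance approximation, this mode is known to exist and to be unique once the chain is long enough. We treat the full scattering problem and count all complex resonances whose real part lies in the first band gap. For every number of dimers and every material contrast there is at most one. It exists as soon as the chain reaches an explicit critical size, which is sharp in the high-contrast limit. We find the leading terms of its frequency shift and of its width, uniformly in the contrast. Existence and uniqueness persist when arbitrary sequences of dimers sharing the gap are attached to the two ends. The proofs rest on an identity that compares a complex frequency with its real part.
\end{abstract}

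\maketitle

\section{Introduction}

A chain of high-contrast resonators with alternating spacings $s_1<s_2$ has a band gap at subwavelength frequencies. If the alternation is interrupted once, the chain can trap a wave near the defect, as in the Su--Schrieffer--Heeger (SSH) model \cite{SSH}. A chain that can be built has finitely many resonators, has a non-zero contrast parameter $\delta$, and radiates from its ends. Its trapped mode is therefore a complex scattering resonance. One would like to know how many resonators are needed to bring this resonance into the gap, and whether other resonances may compete with it there.

Ammari, Barandun, Davies, Hiltunen, Kosche and Liu \cite{source} considered such a chain with $m$ dimers on each side of a central resonator. They worked with the capacitance matrix, which describes the limit $\delta\to0$ at fixed $m$ \cite{FCA}. Their main theorem, recalled as Theorem~\ref{thm:source} below, gives a unique eigenvalue in the gap for sufficiently large $m$, together with its exponential convergence to an explicit limit. Neither the required size nor the rate is determined there. The discrete theory has since been extended to multi-band and damped chains by de Bruijn and Hiltunen \cite{dBH}, and to aperiodic chains in \cite{AQU,ATU}.

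For continuous models, Lin and Santosa \cite{LS}, Lu, Marzuola and Watson \cite{LMW}, and Lin and Zhang \cite{LZ} showed that a bound state of an infinite structure turns into an exponentially close resonance when the structure is truncated sufficiently far away. The method of \cite{LMW} also gives expansions of this resonance; see \cite{SM} for the associated reflection zeros. These results concern long structures and a neighbourhood of the bound state. The overall distribution of the resonances of a finite chain is studied in \cite{HLLS}. Short scattering structures with an interface were examined numerically in \cite{Kal}, and a size-dependent threshold for edge states of the tight-binding SSH chain appears in \cite{DUM}.

In this paper we remove both the capacitance approximation and the assumption that the chain is long. Our main result is Theorem~\ref{thm:main}. It shows that, for every $m$ and every contrast, the whole half-strip below the first gap contains at most one resonance. It contains exactly one if $m\geq m_*(\delta)$, where $m_*(\delta)$ is given by \eqref{eq:mstar}. At every contrast, this is the exact threshold for the resonance to exist whatever the impedance of the surrounding medium. As $\delta\to0$, it tends to
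\begin{equation}\label{eq:m0}
m_0\coloneqq\frac{s_2}{2(s_2-s_1)},
\end{equation}
and the capacitance matrix has an eigenvalue in the gap if and only if $m>m_0$. We also compute the leading terms of the frequency shift and of the width as $m\to\infty$. For fixed $\delta$, such an expansion is of the kind found in \cite{LMW}. Ours is uniform as $\delta\to0$, and it yields the optimal rate and constant in the theorem of \cite{source}.

Our argument is not perturbative. As in \cite{LZ,HLLS} we use transfer matrices, and as in \cite{ATU} we exploit their hyperbolicity at real frequencies in the gap. The new ingredient is an identity for a quadratic form of the Cauchy data along vertical lines of the frequency plane. For dimers, the weight in this identity is non-negative. It follows that all resonances below the gap lie on a single graph, along which the admittance at the end of the chain is strictly monotone.

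Section~\ref{sec:setting} describes the model. Section~\ref{sec:real} treats real frequencies and introduces the critical size. In Section~\ref{sec:complex} we prove the comparison identity and the positivity of its weight. Section~\ref{sec:main} establishes existence, uniqueness and convergence of the interface resonance. Section~\ref{sec:stability} deals with unequal and disordered arms, and Section~\ref{sec:conclusion} lists the questions that we leave open.

\section{One-dimensional chains of resonators}\label{sec:setting}

The resonators are finitely many disjoint intervals with density $\rho_b$ and bulk modulus $\kappa_b$, in a background with parameters $\rho$ and $\kappa$. All four constants are positive, and $\rho(x),\kappa(x)$ denote the resulting step functions. We set
\[
v=\sqrt{\kappa/\rho},\qquad v_b=\sqrt{\kappa_b/\rho_b},\qquad \delta=\rho_b/\rho,\qquad r=\delta v_b/v .
\]
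A complex number $\omega\neq0$ is a \emph{resonance} if
\begin{equation}\label{eq:wave}
\frac{\mathrm d}{\mathrm dx}\Big(\frac1{\rho(x)}\frac{\mathrm du}{\mathrm dx}\Big)+\frac{\omega^2}{\kappa(x)}u=0,\qquad x\in\R,
\end{equation}
has a non-trivial solution that is a multiple of $e^{\ii\omega|x|/v}$ on either side of the chain. We say that a resonance lies \emph{below} a real interval if its real part belongs to that interval.

We assume $r<1$, that is, $0<\delta<v/v_b$. The case $r>1$ reduces to this one by Remark~\ref{rem:dual}, and for $r=1$ there is no band gap. When $\delta$ varies, the geometry and the speeds $v,v_b$ are kept fixed.

\subsection{The dimer chain with a defect}
The \emph{SSH chain} consists of $N=4m+1$ resonators of length $\ell$, where $m\geq1$. Read from the central resonator outwards in either direction, the spacings are $s_2,s_1,s_2,\dots,s_2,s_1$, with $0<s_1<s_2$.

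Its capacitance matrix $\mathcal C$ is the symmetric matrix of the quadratic form $\sum_j(u_{j+1}-u_j)^2/s^{(j)}$, where $s^{(j)}$ is the distance between the $j$-th and $(j+1)$-th resonators. For fixed $N$, the subwavelength resonances are $v_b\sqrt{\delta\lambda/\ell}+\BO(\delta)$, with $\lambda$ an eigenvalue of $\mathcal C$ \cite{FCA}. In terms of these eigenvalues, the main theorem of \cite{source} reads as follows. We shall not use it.

\begin{theorem}[{\cite[Theorem 5.5]{source}}]\label{thm:source}
For sufficiently large $N$, the matrix $\mathcal C$ has exactly one eigenvalue $\lambda_\itf^{(N)}$ in $(2/s_2,2/s_1)$. As $N\to\infty$, it converges exponentially to
\begin{equation}\label{eq:lambdai}
\lambda_\itf=\frac12\Bigg(\frac3{s_1}+\frac3{s_2}-\sqrt{\frac9{s_1^2}-\frac{14}{s_1s_2}+\frac9{s_2^2}}\Bigg).
\end{equation}
\end{theorem}

\subsection{First-order formulation}
We cut the chain at the midpoint of the central resonator into two \emph{arms}. On each arm, let $x$ increase outwards and let $t\geq0$ be the travel time from the cut. With $w=\frac{\rho v}{\omega\rho(x)}\frac{\mathrm du}{\mathrm dx}$, equation \eqref{eq:wave} becomes
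\begin{equation}\label{eq:system}
u'=\omega nw,\qquad w'=-\omega u/n .
\end{equation}
Here the primes denote $t$-derivatives, $u$ and $w$ are continuous, and $n(t)$ equals $r$ in the resonators and $1$ elsewhere.

Let $t=L$ be a point beyond the last resonator, which we regard as the end of the arm. The radiation condition is
\begin{equation}\label{eq:bc}
w(L)=\ii\nu\,u(L)
\end{equation}
with $\nu=1$. Other values $\nu>0$ describe a medium of relative impedance $1/\nu$ beyond the two ends. Unless we say otherwise, $\nu=1$.

The \emph{outgoing solution} of an arm is the one equal to $(1,\ii\nu)$ at its end. Denote those of the left and right arms by $(u_{\mathsf L},w_{\mathsf L})$ and $(u_{\mathsf R},w_{\mathsf R})$. The resonances are the zeros $\omega\ne0$ of
\begin{equation}\label{eq:wronskian}
u_{\mathsf L}(0)w_{\mathsf R}(0)+u_{\mathsf R}(0)w_{\mathsf L}(0),
\end{equation}
and a resonance is \emph{simple} if it is a simple zero.

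We always write $\omega=\sigma-\ii\eta$ with $\sigma,\eta\in\R$. The flux $F=\Im(w\bar u)$ and the energy density $E=n|w|^2+|u|^2/n$ of a solution satisfy
\begin{equation}\label{eq:flux}
F'=\eta E,\qquad\text{and}\qquad E'=4\eta F\quad\text{inside each homogeneous layer}.
\end{equation}
For a resonant mode, the fluxes on the two arms add up to zero at $t=0$ and are positive at the ends. Hence every resonance has $\eta>0$.

\begin{remark}\label{rem:dual}
The substitution $(u,w)\mapsto(w,-u)$ replaces $n$ by $1/n$ and preserves \eqref{eq:bc} with $\nu=1$. Chains with the same travel times and impedance ratios $r$ and $1/r$ therefore have the same gaps and the same resonances, with even and odd modes exchanged.
\end{remark}

\section{Transfer matrices at real frequencies}\label{sec:real}

In this section we collect the sign properties of the transfer matrices in the first gap and define the critical size.

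\subsection{The first band gap}
A \emph{cell} consists of two identical resonators at distance $s_1$, with a background layer of length $s_2/2$ on either side. Put $\theta=\omega\ell/v_b$ and $\phi_j=\omega s_j/(2v)$. A layer of phase $\theta$ acts on $(u,w)^\top$ by
\[
P_n(\theta)=\begin{pmatrix}\cos\theta&n\sin\theta\\-n^{-1}\sin\theta&\cos\theta\end{pmatrix}.
\]
We define
\[
K=\begin{pmatrix}a&b\\c&d\end{pmatrix}\coloneqq P_1(\phi_2)P_r(\theta)P_1(\phi_1),\qquad
K_j=\begin{pmatrix}a_j&b_j\\c_j&d_j\end{pmatrix}\coloneqq P_1(\phi_j)P_r(\theta/2).
\]
Thus $K$ is the transfer matrix from the midpoint of a cell to its outer end. Reversing the order of the layers exchanges the diagonal entries of a transfer matrix; we denote this operation by $\sharp$. The transfer matrix of the whole cell is
\begin{equation}\label{eq:M}
M=KK^\sharp=\begin{pmatrix}\Delta&2ab\\2cd&\Delta\end{pmatrix},\qquad \Delta=2ad-1=2bc+1 .
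\end{equation}
Multiplying out gives
\begin{align}
a&=\cos\theta\cos(\phi_1+\phi_2)-\sin\theta\,\big(r^{-1}\cos\phi_1\sin\phi_2+r\sin\phi_1\cos\phi_2\big),\label{eq:a}\\
D&\coloneqq d-a=(r^{-1}-r)\sin\theta\,\sin(\phi_2-\phi_1).\label{eq:D}
\end{align}
The second row of $K_2^{-1}K=K_1^\sharp$ reads
\begin{equation}\label{eq:row}
a_2c-c_2a=c_1,\qquad a_2d-c_2b=a_1 .
\end{equation}

For a real solution at a frequency $\sigma>0$, the Pr\"ufer angle $\vartheta$ is the continuous function such that $(u,w)$ is a positive multiple of $(\sin\vartheta,\cos\vartheta)$. It satisfies
\[
\vartheta'=\sigma\,(n\cos^2\vartheta+n^{-1}\sin^2\vartheta).
\]
For $t>0$ it is strictly increasing in $t$ and in its initial value, and $\partial_\sigma\vartheta>0$. Adding $\pi$ to the initial value adds $\pi$ to $\vartheta$.

\begin{lemma}\label{lem:signs}
Let $\omega_-$ and $\omega_+$ be the first positive zeros of $a$ and $d$, respectively. Then $\omega_-<\omega_+$, and $\Gamma\coloneqq(\omega_-,\omega_+)$ is the first band gap of the periodic dimer chain. On $\Gamma$ we have $a<0<d$. On $(0,\omega_+]$ we have
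\[
\theta,\phi_1,\phi_2\in(0,\pi/2),\qquad b,b_j,d_j>0,\qquad c,c_j<0\qquad(j=1,2).
\]
\end{lemma}

\begin{proof}
The vector $(b,d)$ is the final value of a solution with initial angle $0$. Its angle increases with $\sigma$ and reaches $\pi/2$ at $\omega_+$. Let $\sigma\in(0,\omega_+]$. A single layer of phase $\pi/2$ already takes the angle $0$ to $\pi/2$, so each of the three phases is smaller than $\pi/2$. The vector $(b_j,d_j)$ is obtained by shortening these layers, so its angle lies in $(0,\pi/2)$.

The vectors $(a,c)$ and $(a_j,c_j)$ come from the initial angle $\pi/2$. By comparison with the initial angle $\pi$, their angles lie in $(\pi/2,3\pi/2)$. This proves the displayed inequalities.

By \eqref{eq:D}, $a(\omega_+)<0$. So the angle of $(a,c)$ passes through $\pi$ exactly once, at $\omega_-<\omega_+$, and $a<0<d$ on $\Gamma$. Finally, \eqref{eq:M} gives $|\Delta|<1$ on $(0,\omega_-)$, $\Delta<-1$ on $\Gamma$, and $\Delta(\omega_\pm)=-1$.
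\end{proof}

\subsection{Admissible arms}
Most of our arguments do not need the cells to be equal.

\begin{definition}
Let $J$ be a compact interval of positive length. A cell, with its own parameters $\ell$, $v_b$, $s_1<s_2$ and $r<1$, is \emph{$J$-admissible} if its closed gap $\overline\Gamma$ contains $J$. An arm is \emph{$J$-admissible} if it starts with the half resonator and background layer described by the matrix $K_2$ of such a cell, and continues with $m\geq0$ such cells. The end of the initial piece and the outer ends of the cells are denoted by $t_0<t_1<\dots<t_m=L$.
\end{definition}

The arms of the SSH chain are $\overline\Gamma$-admissible. The \emph{even} and \emph{odd} solutions on an arm are those with initial values $(1,0)$ and $(0,1)$. We denote their values at $L$ by $(U_\ev,W_\ev)$ and $(U_\od,W_\od)$. For real frequencies, $\vartheta_\ev$ is the angle at $L$ of the even solution, started at $\pi/2$.

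\begin{lemma}\label{lem:angle}
On a $J$-admissible arm, $U_\od W_\od>0$ and $m\pi\leq\vartheta_\ev\leq m\pi+3\pi/2$ for all $\sigma\in J$. Consequently,
\[
I\coloneqq\{\sigma\in J:U_\ev W_\ev<0\}=\{\sigma\in J:m\pi+\pi/2<\vartheta_\ev<m\pi+\pi\}
\]
is an interval, possibly empty.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:signs}, each matrix $-M$ has non-negative entries and a positive diagonal. Since $b_2,d_2>0$, we get $U_\od W_\od>0$.

The inner half of a cell takes the angles $0$ and $\pi/2$ to those of $(b,a)$ and $(d,c)$. As $b>0>c$ on $(0,\omega_+]$, continuity in $\sigma$ keeps these in $(0,\pi)$ and $(\pi/2,3\pi/2)$, respectively. As $a\leq0\leq d$ on $J$, both lie in $[\pi/2,\pi]$. By the proof of Lemma~\ref{lem:signs}, the outer half maps $[\pi/2,\pi]$ into $[\pi,3\pi/2]$.

Hence a cell maps $[0,\pi/2]$ into $[\pi,3\pi/2]$, and therefore $[0,3\pi/2]$ into $[\pi,5\pi/2]$. The angle of the even solution at $t_0$ lies in $(\pi/2,3\pi/2)$, so the bounds follow by induction. The set $I$ is an interval because $\vartheta_\ev$ is increasing in $\sigma$.
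\end{proof}

We define $\oN<\oD$ by
\[
\vartheta_\ev(\oN)=m\pi+\pi/2,\qquad \vartheta_\ev(\oD)=m\pi+\pi .
\]
These are eigenfrequencies of the symmetric chain with Neumann and Dirichlet conditions at its ends, and $I=J\cap(\oN,\oD)$.

\subsection{The critical size}
For the SSH chain we set
\begin{equation}\label{eq:mstar}
m_*(\delta)\coloneqq\frac{c_2}{2c_1D}\bigg|_{\omega=\omega_-}
=\frac{r\sin\phi_2+\tan\frac\theta2\,\cos\phi_2}
{2(r^{-1}-r)\sin\theta\,\sin(\phi_2-\phi_1)\,\big(r\sin\phi_1+\tan\frac\theta2\,\cos\phi_1\big)}\bigg|_{\omega=\omega_-},
\end{equation}
where $\omega_-$ is the first positive zero of \eqref{eq:a}.

\begin{proposition}\label{prop:critical}
Consider an arm of the SSH chain, with $J=\overline\Gamma$. If $m\geq m_*(\delta)$, then $\omega_-\leq\oN<\oD<\omega_+$. If $m<m_*(\delta)$, then $\omega_-\in I$.
\end{proposition}

\begin{proof}
We have $(U_\ev,W_\ev)^\top=M^m(a_2,c_2)^\top$, and $M$ is triangular at the edges of the gap. At $\omega_-$ we have $a=0$, $d=D$ and, by \eqref{eq:row}, $a_2c=c_1$; in particular $a_2>0$. At $\omega_+$ we have $d=0$, $a=-D$ and $c_2b=-a_1$; in particular $a_1>0$. It follows that
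\begin{equation}\label{eq:edges}
(-1)^m(U_\ev,W_\ev)=
\begin{cases}(a_2,\;c_2-2mDc_1)&\text{at }\omega_-,\\ (a_2-2mDa_1,\;c_2)&\text{at }\omega_+.\end{cases}
\end{equation}
At $\omega_-$ the second entry equals $2D|c_1|(m-m_*)$. By Lemma~\ref{lem:angle}, $\omega_-\in I$ if $m<m_*$, and $\omega_-\leq\oN$ if $m\geq m_*$.

It remains to consider $\omega_+$ when $m\geq m_*$. The vectors $(a_1,c_1)$ and $(a_2,c_2)$ have the same length, and the angle of the second exceeds that of the first by $\phi_2-\phi_1>0$. Both angles lie in $(\pi/2,3\pi/2)$, so $a_2<a_1$. At $\omega_-$ both lie in $(\pi/2,\pi)$, so $c_2/c_1>1$ there. Since $D$ is increasing on $(0,\omega_+]$,
\[
2mD(\omega_+)>2m_*D(\omega_-)>1>\frac{a_2(\omega_+)}{a_1(\omega_+)} .
\]
Both entries in the second line of \eqref{eq:edges} are therefore negative, which means that $\vartheta_\ev(\omega_+)>m\pi+\pi$.
\end{proof}

\section{Complex frequencies below the gap}\label{sec:complex}

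Condition \eqref{eq:bc} forces $\Re(w\bar u)$ to vanish at the end of an arm. In this section we show that, for the even and odd solutions, this quantity increases as the frequency moves down from the gap. We fix a $J$-admissible arm and $\sigma\in J$.

\subsection{A comparison identity}
Let $\Phi(t)$ be the transfer matrix from $t$ to $L$ at the \emph{real} frequency $\sigma$. For $(u,w)\in\mathbb C^2$, put $(\tilde u,\tilde w)^\top=\Phi(t)(u,w)^\top$ and
\[
Q_t(u,w)\coloneqq\Re\big(\tilde w\,\overline{\tilde u}\big)=A(t)|u|^2+B(t)\Re(w\bar u)+C(t)|w|^2 ,
\]
so that $A=\Phi_{11}\Phi_{21}$, $B=\Phi_{11}\Phi_{22}+\Phi_{12}\Phi_{21}$ and $C=\Phi_{12}\Phi_{22}$. We define
\[
g=nA+C/n,\qquad G(t)=\int_t^Lg(t')\,\mathrm dt' .
\]
These functions do not depend on $\eta$.

\begin{proposition}\label{prop:identity}
Every solution of \eqref{eq:system} at the frequency $\omega=\sigma-\ii\eta$ satisfies
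\begin{equation}\label{eq:identity}
\Re(w\bar u)(L)=Q_0\big(u(0),w(0)\big)+2\eta\,G(0)F(0)+2\eta^2\int_0^LG E\,\mathrm dt .
\end{equation}
The same holds with $0$ replaced by any other starting point in $[0,L]$.
\end{proposition}

\begin{proof}
Write \eqref{eq:system} as $\psi'=\omega H\psi$ with $\psi=(u,w)^\top$. Then $\Phi'=-\sigma\Phi H$, so $(\Phi\psi)'=\Phi\,(-\ii\eta H\psi)$. The derivative of $Q_t(\psi(t))$ is thus the derivative of the frozen form $Q_t$ in the direction $(-\ii\eta nw,\ \ii\eta u/n)$. In this direction, $|u|^2$, $\Re(w\bar u)$ and $|w|^2$ have derivatives $2\eta nF$, $0$ and $2\eta F/n$. Hence
\[
\frac{\mathrm d}{\mathrm dt}Q_t(\psi(t))=2\eta gF=-2\eta G'F .
\]
We integrate by parts and use $G(L)=0$, $\Phi(L)=\mathrm{Id}$ and $F'=\eta E$.
\end{proof}

The function $g$ can be negative in the inner resonator of a cell. The outer resonator always compensates for this.

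\begin{lemma}\label{lem:positive}
We have $G\geq0$ on $[0,L]$, and $G>0$ in the interior of the initial half resonator.
\end{lemma}

\begin{proof}
From $\Phi'=-\sigma\Phi H$ we get $A'=\sigma B/n$ and $C'=-\sigma nB$. So $g$ is constant in each layer.

The matrix $\Phi(t_j)$ is a product of cell matrices, so up to an overall sign its entries are non-negative. Hence
\begin{equation}\label{eq:sign1}
A,C\geq0\quad\text{and}\quad B=1+2\Phi_{12}\Phi_{21}\geq1\qquad\text{at each }t_j .
\end{equation}
At the midpoint of the $j$-th cell, $\Phi=\Phi(t_j)K$. The first column of $K$ is non-positive and the second is non-negative. Hence
\begin{equation}\label{eq:sign2}
A,C\geq0\quad\text{and}\quad B\leq0\qquad\text{at each cell midpoint}.
\end{equation}
Every background layer contains one of these points, so $g=A+C\geq0$ in the background.

Now let $A,B,C$ be the coefficients at a background point, and suppose that the nearest resonator on its outer ($+$) or inner ($-$) side is at phase distance $\phi$. At the boundary of that resonator, the coefficients of $|u|^2$ and $|w|^2$ are the values of the original form at $(\cos\phi,\pm\sin\phi)$ and $(\mp\sin\phi,\cos\phi)$. The value of $g$ in the resonator is therefore
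\begin{equation}\label{eq:gpm}
g_\pm=A\Big(r\cos^2\phi+\frac{\sin^2\phi}r\Big)+C\Big(r\sin^2\phi+\frac{\cos^2\phi}r\Big)\mp B\Big(\frac1r-r\Big)\sin\phi\cos\phi .
\end{equation}

Apply this at a cell midpoint, with $\phi=\phi_1\in(0,\pi/2)$. By \eqref{eq:sign2}, $g_+\geq0$ and $g_++g_-\geq0$. The two resonators of the cell have the same travel time, so the integral of $g$ from any point of the cell to its outer end is non-negative. This gives $G\geq0$ outside the initial half resonator.

Finally, apply \eqref{eq:gpm} at $t_0$, with $\phi=\phi_2\in(0,\pi/2)$. By \eqref{eq:sign1}, $g=g_->0$ in the initial half resonator.
\end{proof}

\subsection{Monotonicity}
We combine Lemma~\ref{lem:positive} with a classical property of entire functions that have only real zeros.

\begin{proposition}\label{prop:monotone}
Let $q(\sigma,\eta)$ be the value of $\Re(w\bar u)(L)$ for either the even or the odd solution. For $\sigma\in J$ and $\eta>0$ we have $\partial_\eta q>0$. Moreover, $q\to+\infty$ as $\eta\to+\infty$.
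\end{proposition}

\begin{proof}
Since $F(0)=0$, identity \eqref{eq:identity} becomes
\[
q(\sigma,\eta)=q(\sigma,0)+2\eta^2\int_0^LG(t)\,E(t;\sigma-\ii\eta)\,\mathrm dt .
\]
By Lemma~\ref{lem:positive} the integral is positive, and it suffices to show that $E$ is non-decreasing in $\eta\geq0$.

Fix $t>0$. As functions of $\omega$, both $u(t)$ and $w(t)$ are entire, of exponential type, and real on $\R$. Their zeros are real, because $F(t)=\eta\int_0^tE\neq0$ when $\eta\neq0$. By Hadamard's theorem, each of them is a constant multiple of
\[
\omega^ke^{\beta\omega}\prod_j(1-\omega/\omega_j)\,e^{\omega/\omega_j}
\]
with $\beta$ and all $\omega_j$ real. The modulus of every factor is non-decreasing in $\eta\geq0$.
\end{proof}

There is also a monotonicity in space. Its proof uses the even--odd splitting of a symmetric network, known in circuit theory as Bartlett's bisection.

\begin{lemma}\label{lem:cell}
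Let $\Re\omega\in J$. For any solution on a $J$-admissible cell, the value of $\Re(w\bar u)$ at the outer end is at least its value at the inner end.
\end{lemma}

\begin{proof}
Apply \eqref{eq:identity} between the midpoint and the outer end of the cell, with initial values $(1,0)$ and $(0,1)$. As $G\geq0$, \eqref{eq:sign2} gives $\Re(c\bar a)\geq0$ and $\Re(d\bar b)\geq0$ at $\omega$.

A solution with value $(u_*,w_*)$ at the midpoint takes the values $(au_*\pm bw_*,\ \pm cu_*+dw_*)$ at the two ends. The difference in question is therefore $2|u_*|^2\Re(c\bar a)+2|w_*|^2\Re(d\bar b)\geq0$.
\end{proof}

\section{Existence, uniqueness and convergence of the interface resonance}\label{sec:main}

Throughout this section the chain consists of two identical $J$-admissible arms. We first locate its resonances for all values of $\nu$ at once. For $\eta>0$, \eqref{eq:flux} gives $\Im(W_\ev\overline{U_\ev})>0$. Thus $z\coloneqq W_\ev/U_\ev$ is holomorphic in the lower half-plane, and $\Im z>0$ there.

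\begin{lemma}\label{lem:curve}
There are smooth functions $\eta_*,\nu_*\colon I\to(0,\infty)$, with $\nu_*'>0$, that have the following property. For every $\nu>0$, the resonances below $J$ are exactly the points $\sigma-\ii\eta_*(\sigma)$ with $\sigma\in I$ and $\nu_*(\sigma)=\nu$. At these points $z=\ii\nu$ and $\mathrm dz/\mathrm d\omega\neq0$.
\end{lemma}

\begin{proof}
Wronskians are constant in $t$, so the outgoing solution has $u(0)=W_\od-\ii\nu U_\od$ and $w(0)=\ii\nu U_\ev-W_\ev$. For $\eta>0$, the function \eqref{eq:wronskian} is therefore
\begin{equation}\label{eq:factor}
2\,U_\ev\,(W_\od-\ii\nu U_\od)\,(\ii\nu-z).
\end{equation}
By Lemma~\ref{lem:angle} and Proposition~\ref{prop:monotone}, $\Re(W_\od\overline{U_\od})>0$ when $\sigma\in J$. So only the last factor can vanish below $J$.

Let $q=\Re(W_\ev\overline{U_\ev})=|U_\ev|^2\Re z$. By Proposition~\ref{prop:monotone}, $q(\sigma,\cdot)$ has no positive zero if $\sigma\in J\setminus I$, and exactly one positive zero $\eta_*(\sigma)$ if $\sigma\in I$. The function $\eta_*$ is smooth by the implicit function theorem. Define $\nu_*>0$ by
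\[
z\big(\sigma-\ii\eta_*(\sigma)\big)=\ii\nu_*(\sigma).
\]
Write $\dot z=\mathrm dz/\mathrm d\omega$. On this curve, $\Im\dot z=\partial_\eta\Re z=\partial_\eta q/|U_\ev|^2>0$. Differentiating along the curve gives $\dot z\,(1-\ii\eta_*')=\ii\nu_*'$, and hence
\[
\nu_*'=\big(1+(\eta_*')^2\big)\Im\dot z>0 .\qedhere
\]
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:existence}
If $\oN,\oD\in J$, then for every $\nu>0$ there is a resonance below $(\oN,\oD)$. If the left endpoint of $J$ belongs to $I$, then for all sufficiently small $\nu>0$ there is no resonance below $J$.
\end{proposition}

\begin{proof}
In the first case $I=(\oN,\oD)$. Let $\sigma_0$ be either endpoint. Then $q(\sigma_0,0)=0$, so $q(\sigma_0,\eta)>0$ for every $\eta>0$. By continuity of $q$, it follows that $\eta_*(\sigma)\to0$ as $\sigma\to\sigma_0$. Now $W_\ev=0\neq U_\ev$ at $\oN$, and $U_\ev=0\neq W_\ev$ at $\oD$. Hence $\nu_*$ tends to $0$ at one end of $I$ and to $\infty$ at the other, so it takes every positive value.

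In the second case $\nu_*\geq\nu_*(\min J)>0$ on $I$.
\end{proof}

We next let $\delta\to0$ in the SSH chain. Put
\[
\hat\omega=\omega/\sqrt\delta,\qquad \hat w=\sqrt\delta\,w,\qquad \lambda=\hat\omega^2\ell/v_b^2,\qquad p=\hat\omega\,\ell v/v_b^2 ,
\]
and mark with a hat the quantities expressed in these variables. The radiation condition becomes $\hat w=\ii\sqrt\delta\,u$. The transfer matrices for $(u,\hat w)$ are entire functions of $(\hat\omega,\delta)$. At $\delta=0$, those of a background layer of length $s$ and of a resonator are the shears
\[
\begin{pmatrix}1&\hat\omega s/v\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\-p&1\end{pmatrix}.
\]
For $\hat\omega\ne0$, the limit problem with $\hat w=0$ at both ends says precisely that the values of $u$ on the resonators form an eigenvector of $\mathcal C$ with eigenvalue $\lambda$. At $\delta=0$ we also have
\begin{equation}\label{eq:limit}
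a=1-\frac{\lambda s_2}2,\quad d=1-\frac{\lambda s_1}2,\quad \hat c=-p,\quad \hat b=\frac{1-ad}p,\quad a_2=\frac{1+a}2,\quad \hat c_1=\hat c_2=-\frac p2 .
\end{equation}
The positive zeros of $a$ and $d$ in \eqref{eq:limit} are simple. So $\hat\omega_\pm$ are analytic in $\delta$ near $0$, and the limiting gap is $2/s_2<\lambda<2/s_1$.

\begin{proposition}\label{prop:highcontrast}
Consider the SSH chain and let $m_0$ be as in \eqref{eq:m0}.
\begin{enumerate}[(i)]
\item The matrix $\mathcal C$ has exactly one eigenvalue in $(2/s_2,2/s_1)$ if $m>m_0$, and none if $m\leq m_0$.
\item We have $m_*(\delta)=m_0+\BO(\delta)$. There is $\delta_0>0$, independent of $m$, such that for $0<\delta<\delta_0$ there is a resonance below $\Gamma$ if $m>m_0$, and none below $\overline\Gamma$ if $m<m_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The eigenvalues of $\mathcal C$ are simple, so each eigenvector is even or odd. Take $\delta=0$ and $\lambda\in[2/s_2,2/s_1]$. The matrix $-\hat M$ has non-negative entries and a positive diagonal, and $\hat b_2,d_2>0$. So $\hat W_\od\neq0$, and there is no odd eigenvector.

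The angle of $(U_\ev,\hat W_\ev)$ is strictly increasing in $\hat\omega$, as one sees from the shears. Rescaling $w$ preserves quadrants, so letting $\delta\to0$ in Lemma~\ref{lem:angle} shows that this angle lies in $[m\pi,m\pi+3\pi/2]$. The formulas \eqref{eq:edges} remain valid in the limit. At $\lambda=2/s_1$ they place the angle in $(m\pi+\pi/2,m\pi+3\pi/2)$. At $\lambda=2/s_2$ we have $D=1-s_1/s_2=1/(2m_0)$, and they give
\[
(-1)^m(U_\ev,\hat W_\ev)=\big(\tfrac12,\ pD\,(m-m_0)\big).
\]
Thus, in the closed gap, $\hat W_\ev$ vanishes at exactly one point if $m\geq m_0$ and nowhere if $m<m_0$. That point is interior if $m>m_0$, and it is the lower edge if $m=m_0$.

(ii) The expansion of $m_*$ follows from \eqref{eq:mstar}, \eqref{eq:limit} and analyticity in $\delta$. For small $\delta$, every integer $m>m_0$ therefore satisfies $m\geq m_*(\delta)$, and Propositions~\ref{prop:critical} and~\ref{prop:existence} give a resonance.

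There are only finitely many $m<m_0$. Fix one, and suppose that there are resonances $\omega_k$ below $\overline\Gamma$ for a sequence $\delta_k\to0$. We first show that the $\hat\omega_k$ are bounded. By Lemma~\ref{lem:curve}, $W_\ev=\ii U_\ev$ at $\omega_k$. Lemma~\ref{lem:cell} then gives $\Re(\hat c_2\bar a_2)\leq0$ there. At $\delta=0$,
\[
\Re(\hat c_2\bar a_2)=\tfrac12\,(\Re p)\,\big(|\lambda|s_2/4-1\big).
\]
This is positive on a sufficiently deep horizontal segment below a neighbourhood of the closed gap, and it remains so for small $\delta$. By Proposition~\ref{prop:monotone}, applied to the arm without cells, it is also positive at all deeper points below the closed gap. So the $\hat\omega_k$ lie above that segment.

At a limit point $\hat\omega$ we have $\hat W_\ev=0$ with $\delta=0$. The corresponding $\lambda$ is an eigenvalue of $\mathcal C$, so $\lambda\geq0$. As $\Re\hat\omega$ lies in the closed gap, $\hat\omega$ is real and lies there too. This contradicts the proof of (i).
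\end{proof}

\subsection{Uniqueness}
Uniqueness requires neither periodicity nor a condition on the size.

\begin{proposition}\label{prop:uniqueness}
For every $\nu>0$, a chain with two identical $J$-admissible arms has at most one resonance below $J$. This resonance is simple and its mode is even.
\end{proposition}

\begin{proof}
The function $\nu_*$ of Lemma~\ref{lem:curve} is injective. At a resonance only the last factor of \eqref{eq:factor} vanishes, and its derivative does not. The equation $z=\ii\nu$ says that the even solution satisfies \eqref{eq:bc}.
\end{proof}

\subsection{Convergence}
We return to the SSH chain. On $\Gamma$ we define $\gamma>0$, $Z>0$ and $h$ by
\[
\cosh\gamma=1-2ad,\qquad Z=\sqrt{\frac{cd}{ab}},\qquad h=-\frac{c_2}{a_2}.
\]
By \eqref{eq:M},
\begin{equation}\label{eq:floquet}
M\begin{pmatrix}1\\\pm Z\end{pmatrix}=-e^{\pm\gamma}\begin{pmatrix}1\\\pm Z\end{pmatrix}.
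\end{equation}
Hence the even solution on the infinite arm decays exactly when $h=Z$.

This equation has a unique solution $\omega_\itf\in\Gamma$. Indeed, $c/a$ and $d/b$ are positive cotangents of increasing Pr\"ufer angles, so $Z$ decreases from $+\infty$ to $0$ across $\Gamma$. The function $h$ is minus the cotangent of an increasing angle in $(\pi/2,3\pi/2)$. It is positive at $\omega_-$ and has a positive derivative, and if it reaches a pole, it is negative afterwards. We set
\begin{equation}\label{eq:constants}
\gamma_\itf=\gamma(\omega_\itf),\qquad Z_\itf=Z(\omega_\itf),\qquad \alpha=2\arctan\frac1{Z_\itf},\qquad
R=2\Big(\frac{\mathrm d}{\mathrm d\omega}\log\frac hZ\Big|_{\omega_\itf}\Big)^{-1}>0 .
\end{equation}

\begin{lemma}\label{lem:constants}
Let $\zeta=3-\lambda_\itf s_2$ and $\tau=(1-\zeta)/(1+\zeta)$, with $\lambda_\itf$ as in \eqref{eq:lambdai}. Then $0<\zeta<1$. The quantities $\hat\omega_\itf$, $\gamma_\itf$, $\hat Z_\itf=\sqrt\delta Z_\itf$ and $\hat R=R/\sqrt\delta$ extend to positive continuous functions of $\delta\in[0,v/v_b)$. Up to factors $1+\BO(\delta)$ as $\delta\to0$,
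\begin{gather*}
\omega_\itf=v_b\sqrt{\frac{\delta\lambda_\itf}\ell},\qquad e^{-\gamma_\itf}=\zeta,\\
R=\frac{\tau\,\omega_\itf}{(1+\tau)(1+2\tau^2)},\qquad
R\sin\alpha=\frac{\delta v_b^2}{\ell v}\,\frac{2\tau}{(1+\tau)^2(1+2\tau^2)} .
\end{gather*}
\end{lemma}

\begin{proof}
At $\delta=0$, \eqref{eq:limit} gives
\[
\hat h=\frac p{1+a},\qquad \Big(\frac{\hat h}{\hat Z}\Big)^2=\frac{-a(1-ad)}{(1+a)^2d}.
\]
The last expression equals $1$ exactly when $(1+2a)(1+2d)=1$, that is, when $(3-\lambda s_2)(3-\lambda s_1)=1$. This product exceeds $1$ at $\lambda=2/s_2$ and is less than $1$ at $\lambda=2/s_1$. So the only root in the gap is the smaller one, which is $\lambda_\itf$.

At this root, $1+2a=\zeta$ and $1+2d=1/\zeta>1$. Hence $0<\zeta<1$, $e^{-\gamma}=\zeta$ and $\hat Z=\hat h=p(1+\tau)$. Using $\lambda\partial_\lambda a=a-1$ and $\lambda\partial_\lambda d=d-1$, we find there
\begin{align*}
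\hat\omega\,\frac{\mathrm d}{\mathrm d\hat\omega}\log\frac{\hat h}{\hat Z}
&=\Big(\frac1d-\frac1a\Big)-\frac{4ad}{1-ad}+2\,\frac{1-a}{1+a}\\
&=\frac2\tau+4\tau^2+2(1+2\tau)=\frac{2(1+\tau)(1+2\tau^2)}\tau .
\end{align*}
The root of $\hat h=\hat Z$ in the gap is thus unique and simple for every $\delta\in[0,v/v_b)$. By the implicit function theorem it depends analytically on $\delta$. The formulas follow, the last one from $\sin\alpha=2\sqrt\delta\,\hat Z_\itf/(\hat Z_\itf^2+\delta)$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
Consider the SSH chain of $N=4m+1$ resonators, with $s_1<s_2$ and $0<\delta<v/v_b$. Let $\Gamma$ be its first band gap.
\begin{enumerate}[(i)]
\item For every $m\geq1$ there is at most one resonance with real part in $\overline\Gamma$. It is simple and its mode is even. We denote it by $\omega_\itf^{(N)}$.
\item If $m\geq m_*(\delta)$, then $\omega_\itf^{(N)}$ exists, and both $\Re\omega_\itf^{(N)}$ and $\omega_\itf$ lie in $(\oN,\oD)\subset\Gamma$. The condition $m\geq m_*(\delta)$ is necessary and sufficient for a resonance below $\overline\Gamma$ to exist for all $\nu>0$.
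\item As $\delta\to0$, $m_*(\delta)=m_0+\BO(\delta)$. For $\delta<\delta_0$, with $\delta_0$ independent of $m$, the resonance $\omega_\itf^{(N)}$ exists if $m>m_0$ and does not exist if $m<m_0$.
\item Let $0<\delta_1<v/v_b$. As $m\to\infty$, uniformly in $\delta\in(0,\delta_1]$,
\begin{align}
\omega_\itf^{(N)}-\omega_\itf&=-R\,e^{\ii\alpha}\,e^{-2m\gamma_\itf}\big(1+\BO(me^{-2m\gamma_\itf})\big),\label{eq:shift}\\
\Im\omega_\itf^{(N)}&=-R\sin\alpha\;e^{-2m\gamma_\itf}\big(1+\BO(me^{-2m\gamma_\itf})\big).\label{eq:width}
\end{align}
For large $m$ and $0\leq j\leq m$, the mode $u$ has $e^{j\gamma_\itf}|u(t_j)/u(t_0)|$ bounded above and below by positive constants independent of $j$, $m$ and $\delta$.
\item The capacitance matrix has an eigenvalue $\lambda_\itf^{(N)}$ in $(2/s_2,2/s_1)$ if and only if $m>m_0$. It is unique and, with $\zeta$ and $\tau$ as in Lemma~\ref{lem:constants},
\begin{equation}\label{eq:discrete}
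\lambda_\itf-\lambda_\itf^{(N)}=\frac{2\tau\lambda_\itf}{(1+\tau)(1+2\tau^2)}\,\zeta^{2m}\big(1+\BO(m\zeta^{2m})\big)\qquad\text{as }m\to\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{prop:uniqueness}. Part (ii) follows from Propositions~\ref{prop:critical} and~\ref{prop:existence}; note that $\omega_\itf\in I$ because $W_\ev/U_\ev=-Z_\itf<0$ there. Part (iii) and the existence and uniqueness in (v) are Proposition~\ref{prop:highcontrast}. It remains to prove the asymptotic statements.

\textbf{Step 1.} Let $\delta\in[0,\delta_1]$, and impose the condition $\hat w(L)=\varepsilon u(L)$ on the even solution, with a complex parameter $\varepsilon$. The functions $\gamma,\hat Z,\hat h$ extend holomorphically to a neighbourhood of $\hat\omega_\itf$. We decompose $(1,-\hat h)^\top$ along the eigenvectors in \eqref{eq:floquet}. The condition then becomes
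\begin{equation}\label{eq:secular}
f(\hat\omega,\varepsilon)\coloneqq\frac{\hat Z-\hat h}{\hat Z+\hat h}\cdot\frac{\hat Z-\varepsilon}{\hat Z+\varepsilon}=e^{-2m\gamma}.
\end{equation}

Consider the region
\[
|\hat\omega-\hat\omega_\itf|\leq\beta,\qquad |\Re\varepsilon|\leq\beta,\qquad |\Im\varepsilon|\leq\sqrt{\delta_1}+\beta .
\]
By Lemma~\ref{lem:constants} and compactness of $[0,\delta_1]$, we can choose $\beta>0$ independent of $\delta$ so that the following hold in this region. The real part of $\hat\omega$ lies in the rescaled gap, the functions $f$ and $\gamma$ are holomorphic and uniformly bounded, and
\[
\Re\hat Z\geq2\beta,\qquad \Re\gamma\geq\beta,\qquad |f|\geq\beta\,|\hat\omega-\hat\omega_\itf| .
\]
Moreover, by \eqref{eq:constants},
\begin{equation}\label{eq:taylor}
f=-\frac{\hat\omega-\hat\omega_\itf}{\hat R}\cdot\frac{\hat Z_\itf-\varepsilon}{\hat Z_\itf+\varepsilon}\,\big(1+\BO(|\hat\omega-\hat\omega_\itf|)\big).
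\end{equation}

If $e^{-2m\beta}<\beta^2$, Rouch\'e's theorem gives exactly one root $\hat\omega_m(\varepsilon)$ of \eqref{eq:secular} in the disc. It is holomorphic in $\varepsilon$ and, by uniqueness, real for real $\varepsilon$. It satisfies $|\hat\omega_m-\hat\omega_\itf|\leq e^{-2m\beta}/\beta$, so $m(\gamma-\gamma_\itf)$ is bounded at the root. Then \eqref{eq:secular} gives $\hat\omega_m-\hat\omega_\itf=\BO(e^{-2m\gamma_\itf})$, and therefore $m(\gamma-\gamma_\itf)=\BO(me^{-2m\gamma_\itf})$. With \eqref{eq:taylor} we obtain
\begin{equation}\label{eq:root}
\hat\omega_m(\varepsilon)=\hat\omega_\itf-\hat R\,\frac{\hat Z_\itf+\varepsilon}{\hat Z_\itf-\varepsilon}\,e^{-2m\gamma_\itf}+\varrho_m(\varepsilon),\qquad \varrho_m=\BO(me^{-4m\gamma_\itf}),
\end{equation}
uniformly in $\varepsilon$ and $\delta$.

\textbf{Step 2.} Taking $\delta=\varepsilon=0$ in \eqref{eq:root} gives \eqref{eq:discrete}. For $\delta>0$, part (i) shows that $\omega_\itf^{(N)}=\sqrt\delta\,\hat\omega_m(\ii\sqrt\delta)$. Since $(Z_\itf+\ii)/(Z_\itf-\ii)=e^{\ii\alpha}$, this gives \eqref{eq:shift}.

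The remainder $\varrho_m$ is holomorphic in $\varepsilon$, and $\varrho_m(0)$ is real. Cauchy's estimate for its derivative on the segment $[0,\ii\sqrt\delta]$ yields
\[
\Im\varrho_m(\ii\sqrt\delta)=\BO\big(\sqrt\delta\,me^{-4m\gamma_\itf}\big).
\]
As $\sin\alpha/\sqrt\delta$ is bounded away from zero, \eqref{eq:width} follows.

\textbf{Step 3.} Normalise the mode by $(u,w)(L)=(1,\ii)$. By \eqref{eq:floquet},
\[
u(t_{m-k})=\frac{(-1)^ke^{k\gamma}}2\Big(1+e^{-2k\gamma}-\frac\ii Z\big(1-e^{-2k\gamma}\big)\Big),\qquad 0\leq k\leq m .
\]
At $\omega_\itf$ the bracket is uniformly bounded and has real part at least $1$. Passing from $\omega_\itf$ to $\omega_\itf^{(N)}$ changes $k\gamma$ and $1/Z$ by $\BO(me^{-2m\gamma_\itf})$. So for large $m$, $|u(t_{m-k})|$ is uniformly comparable to $e^{k\gamma_\itf}$.
\end{proof}

By \eqref{eq:discrete}, the optimal exponential rate in $N$ in Theorem~\ref{thm:source} is $\frac12\log(1/\zeta)$. If $s_2>2s_1$, then $m_0<1$, so at high contrast five resonators already suffice. On the other hand, the required size tends to infinity as $s_2/s_1\to1$.

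\section{Stability under disordered extensions}\label{sec:stability}

We now keep the mirror symmetry only in a central part of the chain, which we call the core. The cells outside the core need not be close to those inside it.

\begin{theorem}\label{thm:extension}
Let the core consist of two identical $J$-admissible arms with $\oN,\oD\in J$. Attach to each end an arbitrary finite, possibly empty, sequence of $J$-admissible cells. The two sequences may differ. Then the resulting chain has exactly one resonance below $J$. It is simple, and its real part lies in the interval $(\oN,\oD)$ determined by the core.
\end{theorem}

\begin{proof}
Let $L$, $I=(\oN,\oD)$, $Q_t$ and $G$ refer to an arm of the core. Let $(u,w)$ be the outgoing solution on any extension of this arm by $J$-admissible cells, and let $\sigma\in J$. The quantity $\Re(w\bar u)$ vanishes at the far end, so Lemma~\ref{lem:cell} gives $\Re(w\bar u)(L)\leq0$. By \eqref{eq:identity},
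\begin{equation}\label{eq:core}
Q_0\big(u(0),w(0)\big)+2\eta\,G(0)F(0)\leq-2\eta^2\int_0^LGE\,\mathrm dt<0\qquad\text{for }\eta>0 .
\end{equation}
Here $A(0)=(U_\ev W_\ev)(\sigma)$ and $C(0)=(U_\od W_\od)(\sigma)>0$. Thus $u(0)\neq0$ for $\eta>0$. This also holds for $\eta=0$, because then $F(0)=1$. So $Y\coloneqq w(0)/u(0)$ is holomorphic near the closed half-strip $\{\sigma\in J,\ \eta\geq0\}$. It has the following properties.
\begin{enumerate}[(a)]
\item If $\eta=0$, then $\Im Y>0$.
\item If $\sigma\in J\setminus I$ and $\eta>0$, then $B(0)\Re Y+2\eta\,G(0)\Im Y<0$.
\item There is $\eta_0$, depending only on the core and on $J$, such that $\Im Y<0$ for $\eta\geq\eta_0$.
\end{enumerate}
Property (a) follows from $F(0)=1$, and (b) from \eqref{eq:core} with $A(0)\geq0$. To prove (c), suppose that $F(0)\geq0$. By \eqref{eq:flux}, $F\geq0$ along the arm, and $E\geq E(0)$ in the initial half resonator. By Lemma~\ref{lem:positive} and compactness of $J$, the integral in \eqref{eq:core} is at least a fixed positive multiple of $E(0)$. The left-hand side of \eqref{eq:core} is at least a fixed negative multiple of $E(0)$. Hence $\eta$ is bounded, which proves (c).

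Let $Y_{\mathsf L}$ and $Y_{\mathsf R}$ belong to the two extended arms, and let $Y_0$ belong to the arm of the core. By \eqref{eq:wronskian}, the resonances of the extended chain below $J$ are the zeros of $Y_{\mathsf L}+Y_{\mathsf R}$, and those of the core are the zeros of $Y_0$, with multiplicities.

Each of (a)--(c) is a strict real-linear inequality that does not depend on the extension. So no convex combination of $Y_{\mathsf L}$, $Y_{\mathsf R}$ and $Y_0$ vanishes in the closed half-strip outside the open rectangle $\{\sigma\in I,\ 0<\eta<\eta_0\}$. By the argument principle, $Y_{\mathsf L}+Y_{\mathsf R}$ and $Y_0$ have the same number of zeros in this rectangle. By Propositions~\ref{prop:existence} and~\ref{prop:uniqueness}, that number is one.
\end{proof}

By Proposition~\ref{prop:critical}, any SSH chain with $m\geq m_*(\delta)$ can serve as the core, with any $J$ such that $[\oN,\oD]\subset J\subset\overline\Gamma$. In particular, an SSH chain with $m$ dimers on one side and $m'$ on the other has exactly one resonance below $\overline\Gamma$ whenever $\min(m,m')\geq m_*(\delta)$.

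\section{Concluding remarks}\label{sec:conclusion}

We have shown that the interface resonance of a finite SSH chain is unique at every size and every contrast, and that it exists from an explicit size onwards. The dimer geometry enters the counting argument through the signs in Lemma~\ref{lem:signs} and the resulting positivity of the weight $G$.

Several questions remain open. For the single value $\nu=1$ and $m<m_*(\delta)$, Lemma~\ref{lem:curve} reduces existence to the question of whether $\nu_*$ takes the value $1$. We have decided this only for small $\delta$ and $m\neq m_0$. We also do not know whether uniqueness holds for chains without a symmetric core. Finally, it would be interesting to find out when $G$ remains non-negative in higher gaps, or for cells with more than two resonators. This would be the first step towards carrying the multi-band results of \cite{dBH} over to the full scattering problem.

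\end{document}
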